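# Sampling Fixed-Magnetization Spin Systems at Low Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin system at fixed magnetization has a prescribed number of spins of each type. At low temperature this constraint forces several phases to coexist along long interfaces, which is what makes such systems useful in programmable matter and in models of cell sorting. It also defeats the usual approach to sampling, because the prescribed counts can be exponentially unlikely under every external field.

We give a fully polynomial randomized approximation scheme and a polynomial-time sampler for the fixed-magnetization Generalized Potts Model on triangular and square tori at low temperature. The algorithms work for every cost matrix and every vector of color counts, and the temperature threshold does not depend on the counts. Inside the coexistence region, the result appears to be new even for the Ising model. The proof shows that typical interfaces have at most linear length in every box, down to the logarithmic scale. This regularity comes from a local comparison of the fixed- and variable-magnetization models, which rests on necklace splitting. It lets us sum over all typical interface networks by a randomized dynamic program, without knowing their shape or topology.

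## 1 Introduction

The ferromagnetic Ising model is a basic example of a spin system that is computationally tractable at every temperature: its partition function can be approximated in polynomial time on any graph [JS93]. Fixing the number of spins of each sign changes the problem. The resulting *fixed-magnetization* model is NP-hard to approximate on bounded-degree graphs [CDKP22]. On the planar lattice at low temperature, its typical configurations contain a macroscopic droplet of one phase inside the other [DKS92].

Applications rely on exactly this separation of phases. In programmable matter, a fixed collection of particles is programmed by choosing a Gibbs distribution whose typical configurations have a desired geometry [CDRR16]. In the Cellular Potts Model, cells of roughly prescribed areas sort themselves according to their adhesion energies [GrG92]. Calvert, Oh, and Randall [COR24] introduced a model covering both settings and proved that its low-temperature configurations are sorted into nearly monochromatic regions. Their work leaves open whether these configurations can be generated efficiently. We show that they can.

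### 1.1 The Generalized Potts Model

Let $\Lambda$ be the $L\times L$ torus in the triangular or the square lattice, and let $q\ge2$ be a number of colors. A *cost matrix* is a symmetric $q\times q$ matrix $A$ with zero diagonal and positive off-diagonal entries. We write $A_{\min}$ and $A_{\max}$ for the least and greatest off-diagonal entries. The Generalized Potts Model (GPM) has Hamiltonian
$$H(\sigma)=\sum_{uv\in E(\Lambda)}A(\sigma_u,\sigma_v),\qquad \sigma\in[q]^\Lambda .$$
The Ising, Potts, clock, and Blume–Capel models are special cases.

Let $n(\sigma)\in\mathbb Z^q$ list the number of sites of each color. A *count vector* is a nonnegative integer vector $n$ with sum $L^2$. The fixed-magnetization model at inverse temperature $\beta$ is the distribution on $\Omega_n=\{\sigma:n(\sigma)=n\}$ given by
$$\pi_n(\sigma)=\frac{e^{-\beta H(\sigma)}}{Z^{\rm fix}(n)},\qquad Z^{\rm fix}(n)=\sum_{\sigma\in\Omega_n}e^{-\beta H(\sigma)} .$$

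When the counts may vary, Pirogov–Sinai theory gives efficient low-temperature algorithms on lattices [HPR20, BCH+20]. These algorithms discard contours of more than logarithmic size. At fixed magnetization, the standard method tunes an external field until the desired counts have inverse polynomial probability, and then applies rejection sampling or a local limit theorem [CDKP22, JPSS22, DP23]. Neither method applies under phase coexistence, where typical configurations have contours of length $\Theta(L)$ and the desired counts have probability $e^{-\Omega(L)}$ under every field. Other positive results concern high temperature [LY93], high magnetization [KSTZ26], or random regular graphs [BBD23].

The natural local algorithm is the Kawasaki dynamics, whose mixing time is posed as an open question in [COR24]. It cannot be fast in all situations: for the planar Ising model with free boundary, its spectral gap is exponentially small throughout the coexistence region [CCM99]. Ganguly and Gheissari [GG26] recently proved polynomial mixing of the planar Ising Glauber dynamics with plus or diagonal Dobrushin boundary conditions. Their argument uses monotonicity and the random-walk structure of a single interface, and it does not fix the magnetization. We know of no earlier polynomial-time algorithm for a fixed-magnetization lattice model inside its coexistence region.

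### 1.2 Results

**Theorem 1 (Main).** *For every $q\ge2$ there is a constant $b(q)$ with the following property. Fix a cost matrix $A$ and an inverse temperature with $\beta A_{\min}\ge b(q)$. There are randomized algorithms that, given $L$, any count vector $n$, and $\varepsilon\in(0,1/2)$, run in time $(L/\varepsilon)^{O(1)}$ and*

1. *output $\widehat Z$ such that $|\widehat Z/Z^{\rm fix}(n)-1|\le\varepsilon$ with probability at least $1-\varepsilon$;*
2. *output a configuration whose law is within total variation distance $\varepsilon$ of $\pi_n$.*

The exponent depends on $q$, $A$, and $\beta$. We count operations on real numbers; when the numbers $e^{-\beta A(i,j)}$ are rational, polynomially many bits of precision suffice.

Theorem 1 places no restriction on $n$. It covers several macroscopic phases meeting at junctions, droplets at the threshold of evaporation, and colors that occupy only $o(L^2)$ sites. It assumes no symmetry among the colors and no triangle inequality for $A$.

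The geometric input is a local counterpart of the global perimeter bound in [COR24]. A *contour* is a connected piece of the boundary between colors, defined in Section 3. Call a contour *long* if its diameter is at least $\lceil3\log L\rceil$.

**Theorem 2 (Interfaces are sparse at every scale).** *Under the assumptions of Theorem 1, there is $C=C(q,A,\beta)$ such that, for every $n$ and every box $B$ of side $\ell$ with $\lceil3\log L\rceil\le\ell\le L$,*
$$\pi_n\big(\text{more than }C\ell\text{ sites of }B\text{ lie on long contours}\big)\le e^{-\ell}.$$

Because Theorem 1 holds for all $n$, it also handles soft constraints.

**Corollary 3.** *Under the same assumptions, let $F$ be a nonnegative function on count vectors, not identically zero, given as part of the input. The conclusions of Theorem 1 hold for the weights $F(n(\sigma))e^{-\beta H(\sigma)}$ on $[q]^\Lambda$.*

*Proof.* There are at most $(L^2+1)^q$ count vectors. Estimate $F(n)Z^{\rm fix}(n)$ for each of them and add the estimates. To sample, choose $n$ in proportion to its estimate and then sample from $\pi_n$. ∎

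This includes arbitrary external fields, and the area penalties of the Cellular Potts Model with a bounded number of cells. It also gives a relative approximation of every large-deviation probability of the magnetization.

The algorithms are not local, and we do not bound the mixing time of the Kawasaki dynamics. Dimensions three and higher remain open.

### 1.3 New proof techniques

Three ingredients are new. First, the logarithm of the fixed-magnetization partition function of a box is concave in the counts, up to an error proportional to the perimeter. This lets us dominate $\pi_n$ inside a box of side $\ell$ by variable-magnetization measures at a cost $e^{O(\ell)}$, where a global comparison would cost $e^{O(L)}$. Second, we sum over all sparse interface networks by a recursion that corrects its own overcounting. Third, we show that fixing the areas of the phases restores enough concentration for rejection sampling.

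These ingredients build on several existing ideas:

- Separating large contours from small ones is classical [DKS92], and our inductive treatment of unstable colors is a version of [Zah84, BI89].
- The grid lines that we use to connect contours play a role similar to the bridges of [MRS11, COR24].
- Obtaining independence by conditioning outside a sparse set of sites goes back to [DT77].
- Recursion along cuts with few crossings is familiar from geometric optimization [Aro98], and recursive rejection was used for ambiguous grammars in [GJK+97].

## 2 Overview of the proof structure

**Skeletons.** Erasing the small contours of a configuration $\sigma$ leaves a configuration $\xi$, its *skeleton*. The cluster expansion sums out the erased contours. It gives each skeleton an effective weight with interactions of logarithmic range.

**Unstable colors.** A color that is not a stable phase may still form thin layers along interfaces. For such a color, fewer contours count as small. We attach to $\xi$ a set of sites, its *net*, which consists of its interfaces and a grid inside each unstable region. The size of the net bounds the length of a description of $\xi$. At variable magnetization it satisfies a Peierls estimate (Corollary 3.6).

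**From variable to fixed magnetization, locally.** We condition on everything outside a box except a *reservoir* of isolated sites. The reservoir has a concave entropy, and the box has a nearly concave free energy (Lemma 4.1). At the best division of the colors between them, the two have a common slope, which acts on the box as an external field. The Peierls estimate then shows that the net has $O(\ell)$ sites in every box of side $\ell$ (Lemmas 4.3 and 4.4).

**Summing over skeletons.** For a sparse skeleton, most straight cuts through any rectangle have only polynomially many possible neighborhoods. Recursing along these cuts counts a skeleton many times. We correct the multiplicity by a rejection step that succeeds with probability at least $1/2$. The recursion has logarithmic depth, so it takes polynomial time (Lemma 4.5).

**Hitting the prescribed counts.** The recursion also prescribes the color counts of the skeleton. Once these are fixed, the counts of $\sigma$ fluctuate only through small contours. A suitable field then makes the event $n(\sigma)=n$ inverse polynomially likely (Lemma 4.6).

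## 3 Preliminaries on contours and skeletons

We treat both lattices together. Let $\mathbb T$ be the graph on $\mathbb Z^2$ with edges in the directions $(1,0)$, $(0,1)$, and $(1,1)$. For the square lattice, the diagonal edges contribute nothing to $H$. Adjacency, connectivity, and faces always refer to $\mathbb T$. Distances and norms are $\ell^\infty$ unless stated otherwise, and a *box* is a square. A configuration on $\Lambda$ is identified with its periodic extension.

The constants $\tau,\lambda,M,c_1$ depend only on $q$; Appendix A lists the conditions on them. The constants $C,c$, and those in $O(\cdot)$, may depend on $q,A,\beta$ and may change between occurrences. We assume that $L$ is large in terms of these parameters, since both theorems are trivial for bounded $L$. Set
$$r=\lceil3\log L\rceil,\qquad \delta=L^{-1/3}.$$
In a box or torus of side $k$, the transfer matrix method computes partition functions and samples exactly in time $e^{O(k)}$. This remains true with pinned sites or prescribed counts.

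**Activities.** For $z\in[0,\infty)^q$, put $w_z(\sigma)=e^{-\beta H(\sigma)}z^{n(\sigma)}$, where $z^n=\prod_kz_k^{n_k}$ and $0^0=1$. Let $Z(z)$ and $\mu_z$ be the corresponding partition function and probability measure on $\Lambda$. Define $Z_B(z)$ and $\mu_{B,z}$ likewise for a box $B$, using only the edges inside $B$.

**Lemma 3.1 (Changing the activities).** *Let $z^0\in[0,1]^q$ have a coordinate $z^0_{j_0}=1$. Let $Z_F(z)$ be the partition function of a finite set $F$ of sites, with any boundary condition. For every $z\in\mathbb C^q$,*
$$\left|Z_F(z)/Z_F(z^0)-1\right|\le(1+C\|z-z^0\|)^{|F|}-1 .$$

*Proof.* Write each activity as $z^0_k+(z_k-z_k^0)$ and expand the product over sites. Consider the terms in which the second summand is used exactly on $S\subseteq F$. Recoloring $S$ with $j_0$ shows that their total modulus is at most $(qe^{6\beta A_{\max}}\|z-z^0\|)^{|S|}Z_F(z^0)$. Sum over nonempty $S$. ∎

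**Contours.** A triangular face is *mixed* if it is not monochromatic. Let $\Gamma(\sigma)$ be the set of vertices of mixed faces. A *contour* of $\sigma$ is a maximal set of mixed faces connected through bichromatic edges, together with the colors of their vertices. Write $|\gamma|$ for the number of faces of a contour $\gamma$, and $H(\gamma)$ for the cost of its edges.

Deleting the bichromatic edges of a finite contour $\gamma$ leaves one infinite component of $\mathbb T$ and some finite components $V_i$, the *holes* of $\gamma$. These components are the faces of a connected subgraph of the dual hexagonal lattice. Walking around one of them shows that the vertices of $\gamma$ in it have a single color. The color in the infinite component is the *type* of $\gamma$, and we denote the color in $V_i$ by $j_i$.

A *region* is a finite set $V$ of sites with connected complement, and $\partial V$ is the set of its sites that have a neighbor outside $V$. Each hole $V_i$ is a region, and $\partial V_i$ is the set of vertices of $\gamma$ in $V_i$. The *hull* $\bar\gamma$ consists of the vertices and holes of $\gamma$, and $d(\gamma)$ is its diameter. Every mixed face has a bichromatic edge that is not diagonal. We therefore have
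$$H(\gamma)\ge\tfrac12A_{\min}|\gamma|,\quad 2\le d(\gamma)\le|\gamma|,\quad \sum_i|V_i|\le d(\gamma)^2,\quad \sum_i|\partial V_i|\le3|\gamma| , \tag{1}$$
and similarly $H(\sigma)\ge A_{\min}|\Gamma(\sigma)|/6$.

**Contour weights.** For a region $V$, let $Z_j(V)$ be the sum of $w_z$ over the colorings of $V$ that equal $j$ on $\partial V$. Define $w_z^\circ$ and $Z_j^\circ(V)$ by omitting the activities of the sites in $\partial V$. A contour of type $j$ with $z_j>0$ has weight
$$K(\gamma)=e^{-\beta H(\gamma)}\prod_i\frac{Z_{j_i}(V_i)}{Z_j(V_i)} .$$
Let $K^\circ(\gamma)$ be the same expression with $Z^\circ_{j_i}$ in the numerator.

Two contours are *compatible* if they share no face. For a set $\mathcal P$ of contours, let $\Xi(\mathcal P)$ be the sum of $\prod K(\gamma)$ over its pairwise compatible subfamilies. Summing over outermost contours and inducting on $V$ gives the usual polymer representation [FV17, Chapter 7]:
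$$Z_j(V)=z_j^{|V|}\,\Xi(\{\gamma\text{ of type }j:\bar\gamma\subseteq V\}). \tag{2}$$

**Skeletons.** A *threshold system of level* $s\le r$ consists of integers $2\le r_j\le s$ and a set of *retired* colors, such that $r_j=s$ whenever $j$ is not retired. A finite contour of type $j$ is *small* if $d(\gamma)<r_j$.

The *skeleton* $\xi(\sigma)$ is obtained as follows. Take each small contour of $\sigma$ that does not lie in a hole of another small contour, and paint its holes with its type. The contours that survive are exactly those that are neither small nor inside a small contour. Thus the skeletons are the configurations with no small contour.

For a skeleton $\xi$, let $\mathcal P(\xi)$ be the set of small contours $\gamma$ such that $\xi$ equals the type of $\gamma$ throughout $\bar\gamma$. Write $\Xi_z(\xi)=\Xi(\mathcal P(\xi))$. In a region $V$ with a monochromatic boundary, we extend configurations by the boundary color and also require $\bar\gamma\subseteq V$.

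**Lemma 3.2 (Weight of a skeleton).** *On the torus or in a region,*
$$\sum_{\sigma:\ \xi(\sigma)=\xi}w_z(\sigma)=w_z(\xi)\,\Xi_z(\xi).$$
*In a region, the same holds with $w_z^\circ$ in place of $w_z$.*

*Proof.* A configuration with skeleton $\xi$ is specified by a compatible family in $\mathcal P(\xi)$, with no member inside another, and by arbitrary fillings of the holes with the prescribed boundary colors. Relative to $w_z(\xi)$, a member $\gamma$ of type $j$ contributes $K(\gamma)\prod_i z_j^{-|V_i|}Z_j(V_i)$. Expand each factor using (2). The contours that appear have type $j$ and smaller diameter than $\gamma$, so they lie in $\mathcal P(\xi)$. Every compatible family in $\mathcal P(\xi)$ arises exactly once. ∎

**Cluster expansions.** A *cluster* $X$ is a finite multiset of contours with connected incompatibility graph. Put $\|X\|=\sum_{\gamma\in X}|\gamma|$ and $\bar X=\bigcup_{\gamma\in X}\bar\gamma$. The set $\bar X$ is connected and has diameter at most $\|X\|$. Let $u(X)$ be the Ursell coefficient, and put $\Psi(X)=u(X)\prod_{\gamma\in X}K(\gamma)$.

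The number of contours of size $k$ whose hull contains a given site is at most exponential in $k$. The Kotecký–Preiss theorem [KP86; FV17, Chapter 5] therefore gives $\tau=\tau(q)$ such that
$$\sum_{X:\ x\in\bar X}|u(X)|\,e^{-(\tau-1)\|X\|}\le1\qquad\text{for every site }x, \tag{3}$$
both in the plane and for small contours on the torus. If $K(\gamma)\le e^{-\tau|\gamma|}$ on $\mathcal P$, then $\log\Xi(\mathcal P)$ is the sum of $\Psi(X)$ over the clusters of $\mathcal P$. By (3), discarding the clusters with $\|X\|>k$ causes an error of at most $e^{-k}$ per site. The remaining clusters at a site, with their Ursell coefficients, can be listed in time $e^{O(k)}$ [HPR20, BCH+20]. The weight of a small contour is computable in time $e^{O(r)}$ by transfer matrices.

Suppose that all small contours satisfy $K(\gamma)\le e^{-\tau|\gamma|}$. Define
$$\varphi_j=\sum_{X:\ 0\in\bar X}\frac{\Psi(X)}{|\bar X|},\qquad \psi_j=\log z_j+\varphi_j,\qquad \psi=\max_j\psi_j ,$$
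where the sum is over planar clusters of small contours of type $j$. The number $\varphi_j$ is the limiting value of $\log\Xi$ per site for these contours in large boxes. Hence $0\le\varphi_j\le1$, and $\varphi_j$ does not decrease when $r_j$ is raised. In a region $V$,
$$\Big|\log\Xi_z(\xi)-\sum_{x\in V}\varphi_{\xi_x}\Big|\le|\Gamma(\xi)|+|\partial V| . \tag{4}$$
Indeed, each cluster has a coefficient in $[0,1]$ in each of the two terms. The coefficients agree unless $\bar X$ meets $\Gamma(\xi)\cup\partial V$, so (3) applies. On the torus, the same argument gives the bound $|\Gamma(\xi)|+1$. There, clusters with $\|X\|<L/2$ lift to the plane, and the larger clusters contribute at most $2L^2e^{-L/2}$.

### 3.1 Nets and a Peierls estimate

For each $2\le k\le r$, fix an $L$-periodic union $G_k$ of rows and columns, in which consecutive parallel lines are between $k/2$ and $k$ apart. The *net* of a skeleton is
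$$N(\xi)=\Gamma(\xi)\ \cup\bigcup_{j\text{ retired}}\{x\in G_{r_j}:\xi_x=j\}.$$
For a configuration $\sigma$, we write $N=N(\xi(\sigma))$. Whether $x\in N$ depends only on the colors of $\sigma$ within distance $r$ of $x$.

**Lemma 3.3 (Nets have no small components).** *At level $s$, every finite component of the net of a skeleton has diameter at least $s$.*

*Proof.* Suppose that a component $D$ has diameter less than $s$. Let $\widehat D$ be the union of $D$ and the finite components of its complement. Let $Y$ be the set of outside neighbors of $\widehat D$. Since $\mathbb T$ is a triangulation, $Y$ is connected. It avoids the net, so $\xi$ has one color $j$ on $Y$ and on all neighbors of $Y$.

If $j$ is retired, then $Y$ avoids $G_{r_j}$, so $Y\cup\widehat D$ lies strictly inside one mesh of that grid. If $j$ is not retired, then $r_j=s$. In either case $\widehat D$ has diameter less than $r_j$.

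If $\xi$ were not constant on $Y\cup\widehat D$, an outermost contour in $\widehat D$ would have type $j$ and would be small. So $\xi$ is constant there, and $D$ is disjoint from $\Gamma(\xi)$. This forces $j$ to be retired and $D\subseteq G_{r_j}$, which contradicts the previous paragraph. ∎

**Lemma 3.4 (Peierls estimate).** *Suppose that a threshold system of level $s$ and an activity vector satisfy*
$$K(\gamma)\le e^{-\tau|\gamma|}\ \text{ for small }\gamma,\qquad \psi-\psi_j\ge M/r_j\ \text{ for retired }j,\qquad\psi\ge-1. \tag{5}$$
*Then, for every region $V$ and color $i$,*
$$\sum_{\sigma=i\text{ on }\partial V}w_z^\circ(\sigma)\,e^{|N\cap(V\setminus\partial V)|}\le\exp\big(\psi|V|+c_1|\partial V|+|V|e^{-s}\big).$$

*Proof.* Fix a skeleton $\xi$. Write $V^\circ=V\setminus\partial V$, $N^\circ=N(\xi)\cap V^\circ$, and $\Gamma=\Gamma(\xi)$. Let $S$ be the sum of $1/r_{\xi_x}$ over the sites $x\in V^\circ$ of retired color. We claim that
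$$|N^\circ|\le4S+3|\Gamma|+2|\partial V| . \tag{6}$$
Let $x\in V^\circ$ have a retired color $j$ and lie on a column of $G_{r_j}$. Consider the segment of $\lceil r_j/2\rceil$ sites that starts at $x$ and runs to the right. For fixed $j$ these segments are disjoint. Either the segment consists of sites of $V^\circ$ of color $j$, and contributes at least $1/2$ to $S$, or it contains a site of $\Gamma\cup\partial V$ of color $j$. Over all colors, there are thus at most $2S+|\Gamma|+|\partial V|$ such sites $x$. The same bound holds for rows, and (6) follows.

By Lemma 3.2, (4), and (5), the logarithm of the total weight of the configurations with skeleton $\xi$ is at most
$$\psi|V|-MS-(\beta A_{\min}/6-1)|\Gamma|+3|\partial V| .$$
We have $M\ge4(\lambda+1)$ and $\beta A_{\min}/6-1\ge3(\lambda+1)$. By (6), the last display is at most
$$\psi|V|-(\lambda+1)|N^\circ|+(2\lambda+5)|\partial V| .$$

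The set $N^\circ$ and its colors determine $\xi$, because every other site of $V^\circ$ agrees with all its neighbors. By Lemma 3.3, each component of $N^\circ$ is adjacent to $\partial V$ or has more than $s$ sites. By the choice of $\lambda$, at most $e^{(\lambda-2)k}$ colored connected sets of size $k$ contain or are adjacent to a given site. Therefore
$$\sum_\xi e^{-\lambda|N^\circ|}\le\exp\Big(|\partial V|\sum_{k\ge1}e^{-2k}+|V|\sum_{k>s}e^{-2k}\Big)\le\exp\big(|\partial V|+|V|e^{-s}\big).$$
This proves the lemma with $c_1=2\lambda+6$. ∎

### 3.2 Choosing the thresholds

Call a color *rare* if $r_j=2$ and *common* otherwise. No small contour has a rare type. A contour around a single site is small whenever its type is common.

**Lemma 3.5 (Thresholds).** *Let $z^0\in(0,1]^q$ have largest coordinate $1$, and put*
$$U=\{z\in[0,\infty)^q:\|z-z^0\|\le\delta\}.$$
*In time $L^{O(1)}$ one can compute a threshold system of level $r$, and the value of $\psi(z^0)$ to within $1/L$, such that:*

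1. *rare colors have $z^0_j\le e^{-M}$, and common colors have $z_j^0\ge e^{-2M}$;*
2. *condition (5) holds for every $z\in U$;*
3. *for every skeleton $\xi$ on $\Lambda$,*
$$\log\Xi_z(\xi)=\sum_jn_j(\xi)\varphi_j(z)+E_\xi(z),$$
*where, on $U$, the derivatives of order at most two are $O(1)$ for $\varphi_j$ and $O(|\Gamma(\xi)|+1)$ for $E_\xi$.*

*The constants are uniform in $z^0$.*

*Proof.* We first work at $z^0$. Start at level $2$ with no retired colors. At level $s<r$, retire each unretired color with $\psi-\psi_j\ge3M/s$, and keep each one with $\psi-\psi_j\le2M/s$. Either decision is allowed in between, so it suffices to compute each $\psi_j$ to within $1/L$. Then raise the thresholds of the unretired colors to $s+1$.

We prove by induction that all small contours satisfy
$$K(\gamma)\le K^\circ(\gamma)\le e^{-(\tau+1)|\gamma|}. \tag{7}$$
At level $2$ there are no small contours, and $\psi=0$. This also gives assertion 1. Afterwards $\psi$ can only increase, while $\psi_j$ is frozen when $j$ retires. Thus $\psi\ge0$, and retired colors always satisfy $\psi-\psi_j\ge2M/r_j$. So Lemma 3.4 applies after the retirements at level $s$.

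A contour $\gamma$ that becomes small at level $s+1$ has $d(\gamma)=s$ and an unretired type $j$. Its holes satisfy $|V_i|e^{-s}\le1$, and all contours of type $j$ inside them are already small. Lemma 3.4, (2), and (4) give
$$Z^\circ_{j_i}(V_i)\le e^{\psi|V_i|+(c_1+1)|\partial V_i|},\qquad Z_j(V_i)\ge e^{\psi_j|V_i|-|\partial V_i|}.$$
Using (1) and $\psi-\psi_j\le3M/s$, we obtain
$$\log K^\circ(\gamma)\le\big(-\beta A_{\min}/2+3M+3(c_1+2)\big)|\gamma| .$$
This proves (7) by the choice of $b(q)$.

Now let $\gamma$ be small, and let $v\le\min(r^2,|\gamma|^2)$ be the total size of its holes. Its type is common. By Lemma 3.1, on a complex polydisc of radius $c/v$ about $z^0$, the denominator of $K(\gamma)$ has modulus at least half its value at $z^0$. On the same polydisc, the numerator has modulus at most twice the numerator of $K^\circ(\gamma)$ at $z^0$. Hence $K(\gamma)$ is analytic there, and $|K(\gamma)|\le e^{-\tau|\gamma|}$.

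Since $\delta\le c/(2r^2)$, Cauchy's estimate bounds the derivatives of $K(\gamma)$ of order $k\le2$ on $U$ by $C|\gamma|^{2k}e^{-\tau|\gamma|}$. Those of $\Psi(X)$ are then at most $C\|X\|^4|u(X)|e^{-\tau\|X\|}$. Assertion 3 follows from (3) and the proof of (4), applied to the derivatives.

Finally, on $U$ each common color has $\psi_j(z)=\psi_j(z^0)+O(\delta)$, and each rare color has $\psi_j(z)\le-M+O(\delta)$. The maximum at $z^0$ is attained by a common color, and $\delta=o(1/r)$. This gives assertion 2. ∎

For a box $B$, let $B^-$ be the set of its sites at distance more than $r$ from its complement. The set $N\cap B^-$ depends only on the colors in $B$.

**Corollary 3.6 (Variable-magnetization estimate).** *For $z\in U$ and a box $B$ of side $\ell\le L$,*
$$\log Z_B(z)=\psi(z)\ell^2+O(\ell),\qquad \mu_{B,z}\big(|N\cap B^-|>y\big)\le e^{C\ell-y}.$$

*Proof.* Let $V$ be $B$ with one surrounding layer, and give that layer a color $i$ with $\psi_i=\psi$. This changes every weight by a factor $e^{O(\ell)}$. The constant skeleton alone contributes at least $e^{\psi\ell^2-O(\ell)}$, by (4). Lemma 3.4 gives the matching upper bound, even with the extra factor $e^{|N\cap B^-|}$. Apply Markov's inequality. ∎

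## 4 Proofs of Theorems 1 and 2

### 4.1 Concavity up to a surface term

Let $B$ be a box of side $\ell$. For an integer point $b$ of the simplex $\{x\ge0:\sum_kx_k=\ell^2\}$, let $f(b)$ be the logarithm of the sum of $e^{-\beta H}$ over the colorings of $B$ with counts $b$. Let $\widehat f$ be the least concave function on the simplex that dominates $f$. It is piecewise linear.

**Lemma 4.1 (Approximate concavity).** *If $x$ is in the simplex and $b$ is an integer point of the simplex with $\|b-x\|\le1$, then $f(b)\ge\widehat f(x)-C\ell$.*

*Proof.* Recoloring one site changes the energy by $O(1)$, and is at most $\ell^2$-to-one when the old and new colors are specified. So a bounded change in $b$ changes $f(b)$ by $O(\ell)$. Extend $f$ to the whole simplex by rounding each point to an integer point within distance one.

We use the Hobby–Rice theorem [HR65], the continuous form of necklace splitting. It states that, given $q$ integrable functions on an interval, one can make at most $q$ cuts and select some of the pieces so that the selected pieces carry exactly half the integral of each function.

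Take colorings $\sigma,\sigma'$ with counts $b,b'$, and list the sites of $B$ row by row. Apply the theorem to the step functions $\mathbf 1\{\sigma_v=k\}-\mathbf 1\{\sigma'_v=k\}$ for $k\in[q]$. Round the cuts to whole sites, and exchange $\sigma$ and $\sigma'$ on the selected pieces. Both new colorings have counts $(b+b')/2+O(1)$. Their total energy differs from that of the original pair by $O(\ell)$, since $O(\ell)$ edges cross each cut. The selected set has $\ell^{O(1)}$ possibilities, and knowing it lets us invert the map. Hence, for all $x,y$ in the simplex,
$$f\Big(\frac{x+y}2\Big)\ge\frac{f(x)+f(y)}2-C\ell .$$

We finish with a standard stability argument; compare [NN93]. Let $\Delta<\infty$ be the supremum of $\theta f(x)+(1-\theta)f(y)-f(\theta x+(1-\theta)y)$ over $x,y$ and $\theta\in[0,1]$. By symmetry we may take $\theta\le1/2$. Then $\theta x+(1-\theta)y$ is the midpoint of $y$ and $2\theta x+(1-2\theta)y$. Thus $\Delta\le C\ell+\Delta/2$, so $\Delta\le2C\ell$. By Carathéodory's theorem, $\widehat f(x)$ is attained by a convex combination of at most $q+1$ integer points. Therefore $f(x)\ge\widehat f(x)-q\Delta$. ∎

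Let $\mathcal Z=L^{-3}\mathbb Z^q$. The algorithms use only activities in this grid.

**Lemma 4.2 (Reference activities).** *Given $n$, one can compute in time $L^{O(1)}$ a vector $z^0\in\mathcal Z\cap(0,1]^q$, with largest coordinate $1$, such that $\mu_{z^0}(\Omega_n)\ge e^{-CL}$.*

*Proof.* Cutting the torus open into a box changes every weight by $e^{O(L)}$. Let $-h$ be a supergradient of $\widehat f$ at $n$, normalized so that $\max_kh_k=0$. By Lemma 4.1, every count vector $b$ satisfies $f(b)+h\cdot b\le f(n)+h\cdot n+CL$. Thus the activities $e^{h_k}$ give $\Omega_n$ probability at least $e^{-CL}$. By Lemma 3.1, this remains true after rounding them up to $\mathcal Z$.

For each of the polynomially many candidates $z$, run Lemma 3.5 with $z^0=z$. By Corollary 3.6,
$$\log\mu_z(\Omega_n)=\log Z^{\rm fix}(n)+n\cdot\log z-L^2\psi(z)+O(L).$$
Choose the candidate with the largest computed value of $n\cdot\log z-L^2\psi(z)$. ∎

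From now on we fix this $z^0$, a color $j_0$ with $z^0_{j_0}=1$, and the thresholds and neighborhood $U$ of Lemma 3.5. Note that $Z(z^0)\ge1$.

### 4.2 A reservoir of independent sites

Let $S_0$ be the set of sites of $\Lambda$ whose coordinates are both even and lie in $[0,L-2]$. No two of these sites are adjacent. Let $B$ be empty or a box of side at most $L/2$. At least $L^2/6$ sites of $S_0$ are neither in $B$ nor adjacent to it. For a common color $j$, let $R_j$ consist of those among them whose six neighbors all have color $j$.

The *reservoir* $R$ is the largest of the sets $R_j$, with ties broken by index. Neither $R$ nor its color $j$ depends on the colors in $S_0\cup B$. An *atom* is the set of configurations obtained from a given one by recoloring $B\cup R$ arbitrarily. The atoms partition $[q]^\Lambda$.

If $|R|<L^2/(12q)$, then at least $L^2/12$ sites lie in $\Gamma(\sigma)$ or have a rare color. Since $\beta A_{\min}/6\ge M/2$, and rare activities are at most $e^{-M/2}$ on $U$,
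$$\sum_{\sigma:\ |R|<L^2/(12q)}w_z(\sigma)\le(2q)^{L^2}e^{-ML^2/24}\le e^{-2L^2}\qquad(z\in U). \tag{8}$$

Under $\mu_z$, given all other colors, the colors in $R$ are independent with law
$$p_k(z)=\frac{\theta_kz_k}{\sum_l\theta_lz_l}.$$
Here $\theta_k=e^{-6\beta A(j,k)}$ on the triangular lattice, and $\theta_k=e^{-4\beta A(j,k)}$ on the square lattice.

Call $\sigma$ *calibrated at $z$* if $|R|\ge L^2/(12q)$ and the color frequencies in $R$ are within $L^{-2/5}$ of $p(z)$. Given a reservoir of this size, Hoeffding's inequality bounds the probability of failure by $\exp(-cL^{6/5})$. We can recover $z$ from $p(z)$ through $z_k/z_{j_0}=(p_k/\theta_k)/(p_{j_0}/\theta_{j_0})$. Since $p_{j_0}(z^0)\ge c$ and $L^{-2/5}=o(\delta)$,
$$z_{j_0}=1\ \text{ and }\ \|p(z)-p(z^0)\|\le2L^{-2/5}\quad\Longrightarrow\quad\|z-z^0\|\le\delta/2 . \tag{9}$$

### 4.3 Comparing the two ensembles in a box

**Lemma 4.3 (Local comparison).** *Let $B$ be a box of side $\ell\in[r,L/2]$, and let the event $E$ depend only on the colors in $B$. Then*
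$$\pi_n(E)\le e^{C\ell}\sup_{z\in U}\mu_{B,z}(E)+e^{-2L}.$$

*Proof.* By Lemma 4.2, $\pi_n\le e^{CL}\mu_{z^0}$. So by (8) and Hoeffding's inequality, calibration at $z^0$ fails with $\pi_n$-probability at most $\exp(-cL^{6/5})$. Call an atom *good* if the conditional probability of this failure is at most $\exp(-L^{11/10})$. By Markov's inequality, the other atoms have total probability at most $e^{-2L}$.

Fix a good atom. The total counts $n'$ in $B\cup R$ are then determined. For $m\ge0$ with sum $|R|$, put
$$g(m)=\sum_km_k\log(\theta_k|R|/m_k).$$
By Stirling's formula, the colorings of $R$ with counts $m$ have total weight $e^{g(m)+O(\log L)}$. Since $\log L=O(\ell)$, the conditional probability that $B$ has counts $b$ is proportional to $\exp(f(b)+g(n'-b)+O(\ell))$.

Let $b^*$ maximize $\widehat f(b)+g(n'-b)$ over the real vectors $0\le b\le n'$ with sum $\ell^2$. Put $m^*=n'-b^*$. Round each coordinate of $b^*$ up or down, preserving the sum, to obtain $b^\circ$. By Lemma 4.1, the normalizing sum is
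$$\exp\big(\widehat f(b^*)+g(m^*)+O(\ell)\big), \tag{10}$$
and $b^\circ$ has conditional probability at least $e^{-C\ell}$. This exceeds $\exp(-L^{11/10})$, so the configurations with counts $b^\circ$ in $B$ are calibrated at $z^0$. By (9), there is $z\in U$ with $p(z)=m^*/|R|$.

We have $m_k^*>0$ whenever $n'_k>0$. Otherwise we could move a small amount of color $k$ from $B$ to $R$ in exchange for another color. In this direction $g$ has derivative $+\infty$, while $\widehat f$ is Lipschitz, contradicting maximality. Thus $z_k=0$ exactly for the colors absent from $B\cup R$. We drop those colors for the rest of the proof.

The function $g(m)+m\cdot\log z$ equals $\sum_km_k\log(m_k^*/m_k)$ plus a constant. It is maximal at $m^*$, so
$$g(n'-b)\le g(m^*)+(b-b^*)\cdot\log z . \tag{11}$$
Its derivative along the simplex vanishes at $m^*$, and the constraints $b\le n'$ are slack at $b^*$. The optimality of $b^*$ therefore shows that the concave function $\widehat f(b)+b\cdot\log z$ has no direction of increase at $b^*$. So $b^*$ is its global maximum, and
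$$Z_B(z)\le(\ell^2+1)^q\exp\big(\widehat f(b^*)+b^*\cdot\log z\big). \tag{12}$$
Combining (10), (11), and (12),
$$\pi_n(E\mid\text{atom})\le e^{C\ell}\,\frac{\sum_{\sigma\in E}w_z(\sigma)}{\exp(\widehat f(b^*)+b^*\cdot\log z)}\le e^{C\ell}\mu_{B,z}(E),$$
where the sum is over colorings of $B$. Average over the atoms. ∎

**Lemma 4.4 (The net is sparse).** *There is a constant $C_1$ such that every box $B$ of side $\ell\in[r,L]$ satisfies $\pi_n(|N\cap B|>C_1\ell)\le e^{-\ell}$.*

*Proof.* If $\ell\le L/8$, enlarge $B$ by $r$ on every side. Lemma 4.3 and Corollary 3.6, applied to the enlarged box, give
$$\pi_n(|N\cap B|>y)\le e^{C\ell-y}+e^{-2L}.$$
Take $y$ to be a large multiple of $\ell$. If $\ell>L/8$, cover the torus by $81$ boxes of side $\lfloor L/8\rfloor$, and apply the same bound to each with $y$ a large multiple of $L$. ∎

*Proof of Theorem 2.* A long contour is neither small nor inside a small contour. It is therefore a contour of the skeleton, and its vertices lie in $N$. Apply Lemma 4.4. ∎

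### 4.4 Summing over sparse skeletons

Fix an integer $\rho$ with $10\log L\le\rho\le L/10$, and put $\eta=e^{-\rho/2}$. Call a skeleton *sparse* if its net has at most $C_1\ell$ sites in every box of side $\ell\in[\rho,L]$.

**Cells and symbols.** Divide each coordinate into $\lfloor L/\rho\rfloor$ intervals with lengths between $\rho$ and $2\rho$. Their products are the *cells*. The *window* of a cell is the $3\times3$ block of cells centered on it, and a *symbol* is a coloring of the window. An assignment of symbols to cells is *consistent* if cells sharing a side have symbols that agree on the overlap. Consistent assignments to all the cells correspond bijectively to colorings of $\Lambda$.

A *description* consists of a default color and a colored set $D\subseteq\Lambda$ whose components all have at least $r$ sites. It defines a symbol as follows. Each site of the window takes the color of the closest site of $D$ in the window, using graph distance within the window and a fixed rule for ties. If $D$ misses the window, every site takes the default color.

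The *load* of a symbol is the least value of $|D|$ among its descriptions. Constant symbols have load zero, and all others have load at least $r$. A set $D$ of size $k$ has at most $k/r$ components, each of which can be rooted in $L^2\le e^r$ ways. So there are at most $qe^{Ck}$ descriptions of size $k$, and they can be listed in time $L^{O(1)}e^{O(k)}$.

For a skeleton $\xi$, the load of a cell is at most the number of net sites in the surrounding $5\times5$ block of cells. To see this, intersect the net with that block, and let $D$ be the union of the components that meet the window. Each has at least $r$ sites, either by Lemma 3.3 or because it reaches the edge of the block. The set $D$ contains every site of $\Gamma(\xi)$ in the window. With the colors of $\xi$ and a suitable default, it therefore describes the correct symbol. Consequently there is a constant $C_2$ such that, for a sparse skeleton,
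$$\text{a rectangle of at most }s\times s\text{ cells has total load at most }C_2\rho s. \tag{13}$$
This also applies to the whole torus.

**Cheap cuts.** A string of symbols along a horizontal or vertical segment of cells is *cheap* if its total load is at most $12C_2\rho$. A given segment has only $e^{O(\rho)}$ consistent cheap strings. Indeed, $O(\rho/r)$ of the symbols are nonconstant. Their positions, loads, and descriptions can be chosen in $e^{O(\rho)}$ ways, and each run of constant symbols has a single color.

Let $Q$ be a nonempty rectangle of cells whose longer side has $s$ cells, with ties broken by a fixed rule. Number the lines of cells perpendicular to that side from $1$ to $s$. The *candidate cuts* are the lines $i$ with $s/3<i\le\lceil2s/3\rceil$. There are at least $s/3$ of them. Removing one leaves two possibly empty rectangles, in which that side has fewer than $2s/3$ cells.

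For the whole torus, a candidate cut consists of one row and one column. It is cheap if both are cheap, and removing it leaves one rectangle. Repeated cutting ends after $O(\log L)$ rounds.

For an assignment of symbols, define $\chi_\emptyset=1$ and
$$\bar\chi_Q=\operatorname*{average}_{\text{candidate cuts}}\ \mathbf 1\{\text{the cut is cheap}\}\prod_{\text{pieces }Q'}\chi_{Q'},\qquad \chi_Q=\min(1,2\bar\chi_Q).$$
Let $\chi(\xi)\in[0,1]$ be the value for the whole torus. It does not depend on $z$. By (13), at least half of the candidate cuts are always cheap when $\xi$ is sparse. By induction,
$$\chi(\xi)=1\quad\text{for every sparse skeleton }\xi. \tag{14}$$
For all assignments we have $\bar\chi_Q\le\chi_Q\le2\bar\chi_Q$.

**Classes.** The *class* of a skeleton is the pair $t=(n(\xi),|\Gamma(\xi)|)$. Write $a$ for its first entry. For $z\in U$, define
$$W_t(z)=\sum_{\xi\text{ of class }t}\chi(\xi)\,e^{-\beta H(\xi)}\,\Xi_z(\xi).$$
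When $W_t(z)>0$, Lemma 3.2 shows that
$$\nu_{t,z}(\sigma)=\frac{\chi(\xi(\sigma))\,\mathbf 1\{\xi(\sigma)\text{ has class }t\}\,e^{-\beta H(\sigma)}z^{n(\sigma)-a}}{W_t(z)}$$
is a probability measure. A site whose skeleton color is rare has the same color in $\sigma$. The exponents of the rare activities are thus nonnegative, and the formula remains valid when some of them vanish.

**Lemma 4.5 (Sampling within a class).** *Let $t$ be a class and let $z\in U\cap\mathcal Z$. After a preprocessing step that fails with probability at most $\eta$, we have an estimate of $W_t(z)$ within a factor $e^{\pm\eta}$. If $W_t(z)>0$, we also have a sampler within total variation distance $\eta$ of $\nu_{t,z}$. The preprocessing and each sample take expected time $e^{O(\rho)}$.*

*Proof.* Truncate the expansion of $\log\Xi_z(\xi)$ to the clusters with $\|X\|\le\rho$. The error is at most $L^2e^{-\rho}=o(\eta)$, uniformly in $\xi$. Distribute each $\Psi(X)$ equally among the sites of $\bar X$. The truncated version of
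$$\mathbf 1\{\xi\text{ has no small contour}\}\,e^{-\beta H(\xi)}\,\Xi_z(\xi)$$
is then a product of nonnegative *cell factors*. Each is determined by the symbol of its cell and is computable in time $e^{O(\rho)}$. The class is likewise a sum of contributions from the cells.

*Subproblems.* A subproblem consists of a rectangle $Q$, consistent cheap strings on the four segments bordering $Q$, and a target for the contribution of $Q$ to the class. Its solutions are the assignments in $Q$ that meet the target and are consistent, both internally and with the border. The weight of a solution is $\chi_Q$ times the product of its cell factors. Let $F$ be the total weight of the solutions. There are $e^{O(\rho)}$ subproblems, and the empty ones are trivial. The whole torus with target $t$ is one more subproblem, with no border.

Suppose that we have values and samplers for the smaller rectangles. Consider all choices of a candidate cut of $Q$, a cheap assignment on the cut that is consistent internally and with the border, and a division of the remaining target among the pieces. There are $e^{O(\rho)}$ choices. Give each the product of the cell factors on the cut and the values of the pieces. Let $\bar F$ be the sum of these products divided by the number of candidate cuts. If $\bar F=0$, then $F=0$.

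Otherwise, make one choice with probability proportional to its product, and sample the pieces independently. With exact values and samplers, this proposes each solution with probability $\bar\chi_Q/\bar F$ times the product of its cell factors. Compute $\chi_Q$ and $\bar\chi_Q$ for the proposal by recursion over the subrectangles of $Q$. Accept it with probability
$$\chi_Q/(2\bar\chi_Q)\in[1/2,1],$$
and repeat until a proposal is accepted. The output has the desired law, and $F=2\bar F\cdot\Pr(\text{accept})$. We estimate the acceptance probability within a factor $e^{\pm\zeta}$ from $O(\rho\zeta^{-2})$ trials, and store the resulting estimate of $F$. With probability at least $1-\eta$, all these estimates succeed.

*Errors and running time.* Define the height of a rectangle to be the greatest number of rounds of cutting that it admits. Suppose that the stored values and output probabilities at heights up to $h$ are correct within factors $e^{\pm\zeta_h}$. Each term of an unnormalized proposal weight involves at most two values and two output probabilities, so it is correct within $e^{\pm4\zeta_h}$. Normalizing doubles this exponent. Hence we may take $\zeta_{h+1}=8\zeta_h+\zeta$. The height is $O(\log L)$, so the choice $\zeta=\eta L^{-C}$ makes the final error at most $\eta/4$.

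A sample uses at most two proposals in expectation. Its expected time therefore satisfies $T_{h+1}\le4T_h+e^{O(\rho)}$, and is $e^{O(\rho)}$ at every height.

*Restoring the small contours.* We now have a skeleton $\xi$. By the proof of Lemma 3.2, it remains to sample a compatible family from $\mathcal P(\xi)$ with weights $K$, keep its outermost members, and fill their holes. By (3), excluding the contours with $|\gamma|>\rho$ changes the law by at most $L^2e^{-\rho}$.

Decide on the remaining $e^{O(\rho)}$ contours one at a time, in the spirit of [HPR20]. Each conditional probability has the form $K(\gamma)\Xi(\mathcal P')/\Xi(\mathcal P'')$ for explicit subsets of $\mathcal P(\xi)$. The cluster expansion computes it to accuracy $e^{-C\rho}$, for any fixed $C$, in time $e^{O(\rho)}$. Finally, fill the holes exactly using transfer matrices. ∎

### 4.5 Hitting the prescribed counts

Call a class *admissible* if its second entry is at most $C_1L$. Define
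$$Z_t=\sum_{\sigma\in\Omega_n:\ \xi(\sigma)\text{ of class }t}\chi(\xi(\sigma))\,e^{-\beta H(\sigma)},\qquad\text{so that}\qquad \nu_{t,z}(\Omega_n)=\frac{Z_t\,z^{n-a}}{W_t(z)} . \tag{15}$$

**Lemma 4.6 (Inverse polynomial hitting probability).** *There is a constant $C_3$, independent of $\rho$, with the following property. If $t$ is admissible and $Z_t\ge e^{-L}Z^{\rm fix}(n)$, then $\nu_{t,z}(\Omega_n)\ge L^{-C_3}$ for some $z\in U\cap\mathcal Z$.*

*Proof.* We write $\nu_z$ and $W$ for $\nu_{t,z}$ and $W_t$, and put $D=n(\sigma)-a$. By Lemma 3.5, $\log W$ is $CL^2$-Lipschitz on $U$. Lemma 4.2 and the hypothesis give
$$Z(z^0)\ge W(z^0)(z^0)^a\ge Z_t(z^0)^n\ge e^{-CL}Z(z^0). \tag{16}$$
In particular, $\nu_{z^0}(\Omega_n)\ge e^{-CL}$.

*Step 1: the reservoir.* Take $B=\emptyset$ in Section 4.2. Recoloring a reservoir site only creates, changes, or removes a small contour around that site, so it does not change the skeleton. Hence, given an atom, the reservoir colors under $\nu_z$ are independent with law $p(z)$.

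Let $z^+=z^0+(\delta,\dots,\delta)\in U$. Rare colors have $D_k\ge0$, and common activities are bounded below. So $z^D(z^0)^a\le e^{C\delta L^2}(z^+)^{n(\sigma)}$ for $z\in U$. Also $W(z)(z^0)^a\ge e^{-C\delta L^2}$, by (16) and the Lipschitz bound. Thus $\nu_z(\sigma)\le e^{L^2}w_{z^+}(\sigma)$. By (8), for every $z\in U$,
$$\nu_z(\sigma\text{ is not calibrated at }z)\le\exp(-cL^{6/5}). \tag{17}$$

*Step 2: matching the mean.* Let $z^*$ maximize $\nu_z(\Omega_n)$ over the $z\in U$ with $z_{j_0}=1$. Both $\nu_{z^*}$ and $\nu_{z^0}$ give $\Omega_n$ probability at least $e^{-CL}$, and they have the same conditional law on $\Omega_n$. By (17), some configuration is calibrated at both $z^*$ and $z^0$. Hence $\|z^*-z^0\|\le\delta/2$ by (9).

If $k\ne j_0$ and $z_k^*>0$, the derivative of (15) in $z_k$ therefore vanishes at $z^*$. This says that $\mathbb E_{z^*}D_k=n_k-a_k$. If $z^*_k=0$, both sides of this identity are zero, because $\nu_{z^*}(\Omega_n)>0$. Summing over the colors gives the identity for $j_0$ as well.

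*Step 3: concentration.* Put $P(z)=\sum_ja_j\varphi_j(z)$. Given the skeleton, $D_k$ has mean $z_k\partial_k\log\Xi_z(\xi)$ and variance $(z_k\partial_k)^2\log\Xi_z(\xi)$. By Lemma 3.5 and admissibility, these are $z_k\partial_kP(z)+O(z_kL)$ and $O(z_kL^2)$. Therefore
$$\mathbb E_z\big(D_k-z_k\partial_kP(z)\big)^2\le Cz_kL^2,\qquad n_k-a_k=z_k^*\partial_kP(z^*)+O(z_k^*L). \tag{18}$$

Let $I$ be the set of colors with $z_k^*L^2\le\log L$. These colors are rare. Let $z'\in U$ be obtained from $z^*$ by setting their activities to zero. Passing from $z^*$ to $z'$ changes $\partial_kP$ and $\log W$ by $O(\log L)$. Thus
$$\nu_{z^*}(\sigma)\ge L^{-C}\nu_{z'}(\sigma)\quad\text{for every }\sigma, \tag{19}$$
and (18) gives $\mathbb E_{z'}(n_k(\sigma)-n_k)^2\le Cz_k^*L^2$ for $k\notin I$.

For an atom, let $m$ be $n$ minus the counts outside $R$. The event $\Omega_n$ occurs exactly when the reservoir has counts $m$. By conditional Jensen's inequality,
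$$\mathbb E_{z'}\big(m_k-|R|p_k(z')\big)^2\le Cz^*_kL^2\qquad(k\notin I).$$
For these colors, $|R|p_k(z')$ and $|R|p_k(z^*)$ differ by $O(z_k^*\log L)$. By Chebyshev's inequality and (17), with $\nu_{z'}$-probability at least $1/2$ the atom satisfies
$$|R|\ge L^2/(12q),\qquad \big|m_k-|R|p_k(z^*)\big|\le C\sqrt{z_k^*}\,L\quad(k\notin I). \tag{20}$$
For $k\in I$, we have $D_k=0$ under $\nu_{z'}$, and color $k$ does not appear in $R$. Hence $m_k=n_k-a_k$. This is nonnegative because $Z_t>0$, and it is at most $Cz_k^*L^2$ by (18).

*Step 4: an exact hit.* Fix such an atom. Each $|R|p_k(z^*)$ is within constant factors of $z_k^*L^2$. For $k\notin I$ the latter exceeds $\log L$, so (20) gives $m_k>0$. Thus $m$ is a possible vector of reservoir counts, and
$$\sum_{k:\ z_k^*>0}\frac{(m_k-|R|p_k(z^*))^2}{|R|p_k(z^*)}\le C\log L .$$
Colors with $z_k^*=0$ have $m_k=0$. A multinomial vector with parameters $|R|$ and $p$ equals $m$ with probability at least
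$$(|R|+1)^{-q}\exp\big(-|R|\operatorname{KL}(m/|R|\,\|\,p)\big).$$
Relative entropy is at most the chi-squared divergence. So $\nu_{z^*}(\Omega_n\mid\text{atom})\ge L^{-C}$. Summing over these atoms and using (19) gives $\nu_{z^*}(\Omega_n)\ge L^{-C}$.

Finally, round $z^*$ up to $\mathcal Z$. The result lies in $U$. In (15), the denominator and the factors of the common colors change by $e^{O(1/L)}$, and the factors of the rare colors do not decrease. ∎

### 4.6 The algorithms

*Proof of Theorem 1.* Put $\rho=\lceil C_0\log(L/\varepsilon)\rceil$, where $C_0$ is a large constant. If $\rho>L/10$, transfer matrices solve both problems exactly in time $e^{O(L)}=(L/\varepsilon)^{O(1)}$. So assume that $\rho\le L/10$. Put $\eta=e^{-\rho/2}$ and $p_0=L^{-C_3}$. Compute $z^0$ and the thresholds by Lemmas 4.2 and 3.5.

By Lemma 4.4 and a union bound over at most $L^3$ boxes, the skeleton is sparse with $\pi_n$-probability at least $1-L^3e^{-\rho}\ge1-\eta$. A sparse skeleton has an admissible class. Hence (14) gives
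$$(1-\eta)Z^{\rm fix}(n)\le\sum_{t\text{ admissible}}Z_t\le Z^{\rm fix}(n).$$
There are $L^{O(1)}$ classes. Those with $Z_t<e^{-L}Z^{\rm fix}(n)$ therefore contribute at most $\eta Z^{\rm fix}(n)$ in total.

For each admissible $t$ and each $z\in U\cap\mathcal Z$, run Lemma 4.5. If $W_t(z)>0$, draw $\lceil\eta^{-3}\rceil$ samples to estimate $\nu_{t,z}(\Omega_n)$ within an additive error $2\eta$. All these steps succeed except with probability $L^{O(1)}\eta$. Keep the class $t$ if some $z$ gives an estimate of at least $p_0/2$, and call one such vector $z_t$. By Lemma 4.6, the kept classes satisfy
$$\sum_{t\text{ kept}}Z_t\ge(1-2\eta)Z^{\rm fix}(n). \tag{21}$$

*Counting.* For a kept class, the estimate of $\nu_{t,z_t}(\Omega_n)$ has relative error $O(\eta/p_0)$. Equation (15) then gives an estimate $\widehat Z_t$ of $Z_t$ with relative error $O(\eta/p_0)$. Output the sum of the $\widehat Z_t$ over the kept classes.

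*Sampling.* Choose a kept class with probability proportional to $\widehat Z_t$. Draw from the sampler for $\nu_{t,z_t}$ until the result lies in $\Omega_n$. With exact estimates and samplers, the output law would be proportional to
$$\pi_n(\sigma)\,\chi(\xi(\sigma))\,\mathbf 1\{\text{the class of }\xi(\sigma)\text{ is kept}\}.$$
By (21), this law is within $2\eta$ of $\pi_n$. The approximations add $O(\eta/p_0)$ to the distance. We allow at most $O(\rho/p_0)$ draws, which adds $O(\eta)$ to the failure probability.

All errors and failure probabilities are at most $L^{O(1)}\eta$, with an exponent independent of $C_0$. For large $C_0$ their sum is at most $\varepsilon/2$. The expected running time is $e^{O(\rho)}=(L/\varepsilon)^{O(1)}$. Stopping after $2/\varepsilon$ times this bound adds at most $\varepsilon/2$ to the failure probability. If it is stopped, the sampler returns an arbitrary element of $\Omega_n$. ∎

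## Appendix A. Order of the constants

The following constants depend only on $q$ and are chosen in this order.

- $\tau$ is large enough for (3).
- $\lambda\ge2$ is such that at most $e^{(\lambda-2)k}$ colored connected sets of $k$ sites contain or are adjacent to a given site. We put $c_1=2\lambda+6$. (Used in Lemma 3.4.)
- $M=\max\{4(\lambda+1),\,24(2+\log 2q)\}$. (Used in Lemma 3.4 and in (8).)
- $b(q)=\max\{6(3\lambda+4),\ 3M,\ 2(\tau+1+3M+3(c_1+2))\}$. (The three terms are used in Lemma 3.4, in (8), and in Lemma 3.5, respectively.)

We then fix $A$ and $\beta\ge b(q)/A_{\min}$. These determine, in order, $C_1$ in Lemma 4.4, $C_2$ in (13), $C_3$ in Lemma 4.6, and $C_0$ in the proof of Theorem 1. The lower bound on $L$ is chosen last. None of these constants depends on $n$ or $\varepsilon$.
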